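# The Lawrence–Sullivan formula and the Magnus expansion in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawrence and Sullivan computed the dg Lie model of the interval and asked for closed formulas for all cells and for subdivisions. Such formulas were known in dimensions at most four. We give them in all dimensions. The differential of the $n$-simplex is a finite expression in $\binom n2$ Baker–Campbell–Hausdorff products and one-variable integrals. We also give closed formulas for the higher Campbell–Hausdorff products and for a $C_\infty$ discretization map from forms to cochains, extending the work of Bandiera and Schätz on the interval. The formulas have a radius of convergence independent of the dimension. Finally, we give an explicit homotopy between the resulting cocommutative coproduct on the cobar construction and the coproduct of Baues.

## 1. Introduction

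### 1.1. The problem and previous results

A *model* of a cell complex is a complete free dg Lie algebra with one generator of cohomological degree $1-n$ for each $n$-cell. The vertices must be Maurer–Cartan elements, the linear part of the differential must be the cellular boundary (up to a sign convention), and the differential of a cell may involve only cells in its closure. Dually, a model is a local $C_\infty$ structure on cochains.

Sullivan [Su] proved that regular cell complexes have models. Lawrence and Sullivan [LS] computed the model of the interval. They asked for "closed form formulae" for the differential in general and for the maps induced by subdivisions.

For the interval, Bandiera and Schätz [BS] computed the morphisms relating forms, $C_\infty$ cochains and cochains with the cup product. They identified the discretization morphism with the Magnus expansion. They left open the higher-dimensional case, and the comparison of the induced coproduct on the cobar construction with the one of [Ba, HPST].

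The best previous results are the following.

- Models of all simplices can be constructed by inductive choices [BFMT], or as infinite sums over trees using Dupont's contraction [CG, Mn].
- Closed formulas are known for the triangle and tetrahedron [BFMT], a symmetric triangle [GL1], polyhedral 3-cells [GL2], and the 4-simplex [Fu]. The survey [MM] records the general problem as open.
- Getzler [G1] introduced higher Campbell–Hausdorff series and noted the lack of closed formulas for them. Robert-Nicoud and Vallette [RV] express them as infinite sums over trees. Getzler [G2] constructs a higher holonomy map by perturbation theory. Ševera and Širaň [ŠŠ] obtain local integration without nilpotence.

### 1.2. The formula

We work over $\mathbb Q$, with Koszul signs and completed tensor products. Exponentials are taken in completed enveloping algebras, and $\mathrm{BCH}(u_1,\dots,u_k)=\log(e^{u_1}\cdots e^{u_k})$. Put $I=[0,1]$.

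For a simplicial set $Z$, let $L(Z)$ be the complete free graded Lie algebra on symbols $a_\sigma$ of degree $1-\dim\sigma$, with $a_\sigma=0$ for degenerate $\sigma$. We write $\sigma=01\dots n$, name faces by their vertices, and put $x_i=a_i$.

On polynomial forms in one variable, define
$$p(f+g\,ds)=f(0)(1-s)+f(1)s+\Big(\int_0^1g\Big)ds,\qquad \kappa(f+g\,ds)=\int_0^sg-s\int_0^1g .$$
On forms in $m$ ordered variables, put
$$P=p^{\otimes m},\qquad K=\sum_{j=0}^{m-1}p^{\otimes j}\otimes\kappa\otimes1^{\otimes(m-j-1)}.$$

Attach a variable $s_j$ to each vertex $j$, with $s_n=0$. For nonempty $\tau\subset\{2,\dots,n\}$ with largest element $l$, let
$$w_\tau=(1-s_l)\prod_{j=2}^{l-1}\begin{cases}ds_j,&j\in\tau,\\ s_j,&j\notin\tau,\end{cases}$$
with the factors in increasing order.

We define forms $h_\sigma=e^{X_\sigma}e^{a_{01}}$ in $s_1,\dots,s_{n-1}$. For an edge, $X_{01}=0$. For $n\ge2$,
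$$\boxed{\begin{aligned}Y_\sigma&=\log\big(h_{02\dots n}\,h_{12\dots n}^{-1}\,e^{-a_{01}}\big),\\ X_\sigma&=s_1Y_\sigma+ds_1\Big(KY_\sigma+\sum_\tau w_\tau\,a_{01\tau}\Big).\end{aligned}}\tag{1}$$
Here $Y_\sigma$ is a form in $s_2,\dots,s_{n-1}$. Finally, set
$$\partial x_0=-\tfrac12[x_0,x_0],\qquad \partial a_{01}=[a_{01},x_1]+\frac{\mathrm{ad}_{a_{01}}}{e^{\mathrm{ad}_{a_{01}}}-1}(x_1-x_0),\tag{2}$$
and, for $n\ge2$,
$$\boxed{\ \partial a_\sigma=-[x_0,a_\sigma]+(-1)^n\Big(\int_{I^{n-2}}Y_\sigma-\sum_{i=2}^n(-1)^ia_{d_i\sigma}\Big).\ }\tag{3}$$
The last sum is omitted when $n=2$. Cubes are oriented by the order of their variables.

For example, $\partial a_{012}=-[x_0,a_{012}]+Y_{012}$, where $Y_{ijk}=\mathrm{BCH}(a_{ik},-a_{jk},-a_{ij})$, and
$$\begin{aligned}\partial a_{0123}={}&-[x_0,a_{0123}]+a_{013}-a_{012}\\&-\int_I\log\big(e^{sY_{023}+ds\,a_{023}}\,e^{a_{02}}e^{-a_{12}}\,e^{-sY_{123}-ds\,a_{123}}\,e^{-a_{01}}\big).\end{aligned}$$

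In general, (3) uses only the $\binom n2$ logarithms $Y_{i,j,j+1,\dots,n}$ with $i<j<n$. It is closed in the same sense as the known low-dimensional formulas: one finite expression gives the brackets of all lengths, with no choices and no equations left to solve.

### 1.3. Results

**Theorem A.** *Formulas (1)–(3) define a differential on $L(Z)$, natural for all simplicial maps. Its linear part is $a_\sigma\mapsto(-1)^{n+1}\sum_i(-1)^ia_{d_i\sigma}$.*

Let $C^*_\infty(Z)$ denote the normalized cochains with the dual $C_\infty$ structure. For a complete dg Lie algebra $\mathfrak g$, put $N(\mathfrak g)_n=\mathrm{Hom}(L(\Delta^n),\mathfrak g)$. Section 2 defines a commutative dg algebra of forms $A(Z)$ containing Sullivan's polynomial forms.

**Theorem B.** *Formulas (9) and (10) below define natural $C_\infty$ quasi-isomorphisms*
$$\varphi:A(Z)\to C^*_\infty(Z),\qquad \mu:C^*_\infty(Z)\to A(Z),\qquad \varphi\mu=\mathrm{id}.$$
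*The linear part of $\varphi$ is integration. On edges, $\varphi$ is the Magnus expansion. Moreover, $C^*_\infty(Z)$ is naturally isomorphic, with linear part the identity, to the structure transferred along Dupont's contraction. Thus $N(\mathfrak g)$ is isomorphic to Getzler's $\gamma(\mathfrak g)$.*

**Theorem C.**

1. *For $n\ge2$, every $n$-horn in $N(\mathfrak g)$ has a unique filler with prescribed top component. It is given by a closed formula involving at most one inverse of a linear operator.*
2. *Every regular CW complex has a model whose differential on each cell is a finite composite of (2), (3) and these filler formulas. Every subdivision induces a local morphism of such models, also given by finite composites of filler formulas, whose linear part is the subdivision chain map.*

The *weight* of a bracket is the number of generators in it. A *Banach dg Lie algebra* has complex Banach spaces as components, a bounded differential, and $\|[u,v]\|\le\|u\|\|v\|$. For a one-form $\omega$ on $\Delta^n$, let $\|\omega\|_{C^1}$ be the supremum of $\|\omega_y(v)\|$ and $\|(\partial_{v'}\omega)_y(v)\|$, where $y\in\Delta^n$ and $v,v'$ are differences of points of $\Delta^n$.

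**Theorem D.** *The following hold for every $n$.*

1. *The weight $k$ part of $\partial a_\sigma$ has coefficients in $\mathbb Z[1/k!]$.*
2. *In a Banach dg Lie algebra $\mathfrak g$, the series $\partial a_\sigma$, summed by weight, converges absolutely whenever $\|a_e\|<1/100$ for all edges $e$. The other components are unrestricted. Theorem C(1) holds for all such horns with $n\ge3$.*
3. *There is a constant $\varepsilon>0$, independent of $n$ and $\mathfrak g$, with the following property. If $\alpha$ is a smooth $\mathfrak g$-valued form of total degree one on $\Delta^n$, and its one-form component satisfies $\|\omega\|_{C^1}<\varepsilon$, then the series $\varphi(\alpha)$ converges absolutely.*

**Theorem E.** *The integrals $\int_{I^{n-1}}h_{01\dots n}h_{12\dots n}\cdots h_{n-1,n}$ define a natural isomorphism of dg algebras*
$$\mathrm{Exp}:\widehat\Omega C_*(Z)\to\widehat UL(Z)$$
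*from the completed cobar construction. If $Z$ is reduced and the vertex generator is set to zero, there is an explicit natural derivation homotopy between the transported cocommutative coproduct and Baues's coproduct.*

Theorem E is related to Anick's theorem [An], which compares loop space chains with enveloping algebras up to homotopy under connectivity assumptions.

Our formulas use the order of the vertices and are not invariant under permutations. This is the price of Theorem D(1): in a symmetric, strictly unital model, the product of a vertex cochain with the top cochain of $\Delta^n$ has coefficient $\pm1/(n+1)$. For a general cell, the formula in Theorem C(2) depends on finitely many combinatorial choices.

The construction combines three classical ideas: twisting functions, interpolation along geodesics, and Adams's cubes of paths. Cubical forms were used to control denominators in [CP], and cubical methods for higher holonomy are advocated in [G2].

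## 2. Forms in cone coordinates

Let $A_m$ consist of the polynomial forms in $s_0,\dots,s_{m-1}$ whose restriction to $s_j=0$ involves only $s_0,\dots,s_{j-1}$, for every $j$. Restriction always means pullback, so it also sets $ds_j=0$. Then
$$A_m=\mathbb Q\oplus(s_0,ds_0)\otimes A_{m-1},$$
where $(s_0,ds_0)$ is the indicated ideal of $\mathbb Q[s_0,ds_0]$.

For a monotone map $f:[m]\to[l]$, define $f_*:I^m\to I^l$ by $(f_*s)_j=\prod_{f(i)=j}s_i$, with $s_m=0$. Pullback takes $A_l$ to $A_m$. The maps $(gf)_*$ and $g_*f_*$ can differ only after a coordinate that is identically zero. Hence $A_\bullet$ is a simplicial commutative dg algebra. Explicitly, on $A_m$:

- For $j<m$, the face $d_j$ sets $s_j=1$. The degeneracy $\eta_j$ substitutes $s_js_{j+1}$ for $s_j$ and renumbers the later variables.
- The face $d_m$ sets $s_{m-1}=0$. The degeneracy $\eta_m$ adds an unused last variable.

Put $A(Z)=\mathrm{Hom}(Z,A_\bullet)$. The substitution $t_j=s_0\cdots s_{j-1}(1-s_j)$ for barycentric coordinates embeds Sullivan's forms simplicially in $A_\bullet$. By Stokes's theorem, integrating the $k$-dimensional faces over $I^k$ gives a simplicial chain map $\int:A_m\to C^*(\Delta^m)$. It extends the usual integration.

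Define $W:C^*(\Delta^m)\to A_m$ by $W(\tau^*)=w_\tau$, where the product defining $w_\tau$ now starts at $j=0$.

**Lemma 1.** *The operators $P,K$ preserve $A_\bullet$ and are simplicial. The map $W$ is a simplicial chain map, and*
$$dK+Kd=1-P,\qquad K^2=KP=PK=0,\qquad P=W{\textstyle\int},\qquad {\textstyle\int}W=1.$$
*If $U,V$ do not involve the first variable $s$, then*
$$K(sU+ds\,V)=s\,KU-ds\,KV.\tag{4}$$

*Proof.* In one variable, $d\kappa+\kappa d=1-p$ and $\kappa^2=\kappa p=p\kappa=0$. These give the corresponding identities for $K,P$, as well as (4).

At either endpoint, $\kappa$ vanishes and $p$ preserves values. Thus $P,K$ commute with restriction to any face of a cube. They also commute with adding an unused variable. It follows that they preserve $A_m$.

Let $\eta$ be the substitution $s\mapsto ss'$. For a function $f$, we have $P\eta f=f(0)(1-ss')+f(1)ss'=\eta pf$ and $K\eta f=0=\eta\kappa f$. Hence $P\eta\,df=\eta p\,df$ and
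$$K\eta\,df=(1-P)\eta f=\eta\kappa\,df.$$
Every one-form in $s$ is exact, so $P\eta=\eta p$ and $K\eta=\eta\kappa$. Tensoring with the other variables shows that $P,K$ are simplicial.

The decomposition of $A_m$ gives $\dim PA_m=1+2\dim PA_{m-1}=2^{m+1}-1$. The forms $w_\tau$ lie in $PA_m$, and restriction to faces gives $\int_\rho w_\tau=\delta_{\rho\tau}$. So $W$ is the inverse of the simplicial chain isomorphism $\int:PA_m\to C^*(\Delta^m)$. Since $\int P=\int$, we obtain $P=W\int$. ∎

## 3. Proof of Theorem A

For forms with values in $\mathfrak g$, write $D=d+\partial$ and $D_x=D+[x,-]$. If $x\in\mathfrak g^1$, then $D_xK+KD_x=1-P$.

A form attached to $\sigma=01\dots n$ will live on the face $1\dots n$ or $2\dots n$. On such forms, $d_j$ deletes and $\eta_j$ doubles the vertex *labelled* $j$.

A *cocycle* on $Z$ assigns to each simplex of dimension $n\ge1$ an element $h_\sigma\in\exp(A_{n-1}\otimes\mathfrak g)^0$, living on the face $1\dots n$, such that:

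- **(C1)** $h_{d_j\sigma}=d_jh_\sigma$ for $j\ge2$, and $h_{\eta_j\sigma}=\eta_jh_\sigma$ for $j\ge1$;
- **(C2)** $h_\sigma|_{s_1=1}=h_{d_1\sigma}h_{d_0\sigma}^{-1}$ for $n\ge2$;
- **(C3)** $h_{\eta_0\rho}=1$ for every simplex $\rho$.

A *flat* cocycle also has Maurer–Cartan elements $x_v$ at the vertices, and satisfies
$$Dh_\sigma=h_\sigma x_1-x_0h_\sigma .$$

For any cocycle, put
$$X_\sigma=\log(h_\sigma h_{01}^{-1}),\qquad Y_\sigma=\log(h_{d_1\sigma}h_{d_0\sigma}^{-1}h_{01}^{-1}).$$
Then $X_\sigma|_{s_1=0}=0$ by (C1), and (C2) says that $X_\sigma|_{s_1=1}=Y_\sigma$.

The identity $e^{-a}\partial e^a=\frac{1-e^{-\mathrm{ad}_a}}{\mathrm{ad}_a}\partial a$ shows that flatness of $h_{01}=e^{a_{01}}$ is exactly the second equation of (2). If the edges are flat, then $h_\sigma$ is flat if and only if the derivation $D_{x_0}$ kills $e^{X_\sigma}$, that is, if and only if $D_{x_0}X_\sigma=0$. These equivalences do not use $\partial^2=0$.

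**Lemma 2.** *Suppose $h$ is a cocycle in dimensions less than $n$, where $n\ge2$. For $\sigma\in Z_n$ and $\rho\in Z_{n-1}$,*
$$Y_{\eta_0\rho}=0,\qquad Y_{\eta_1\rho}=X_\rho .$$
*If $n\ge3$ and $j\ge2$, then $d_jY_\sigma=Y_{d_j\sigma}$ and $Y_{\eta_j\rho}=\eta_jY_\rho$. If $h$ is flat in dimensions less than $n$, then $D_{x_0}Y_\sigma=0$.*

*Proof.* For $\sigma=\eta_0\rho$, we have $d_0\sigma=d_1\sigma$ and $h_{01}=1$. For $\sigma=\eta_1\rho$, we have $d_1\sigma=\rho$ and $h_{d_0\sigma}=1$. For $d_2$, condition (C2) gives
$$(h_{02\dots n}h_{12\dots n}^{-1})|_{s_2=1}=h_{03\dots n}h_{23\dots n}^{-1}h_{23\dots n}h_{13\dots n}^{-1}=h_{03\dots n}h_{13\dots n}^{-1}.$$
The other simplicial identities follow from (C1). The last assertion follows by applying the Leibniz rule to $h_{d_1\sigma}h_{d_0\sigma}^{-1}h_{01}^{-1}$. ∎

Now let $h$ be given by (1). Write
$$X_\sigma=s_1Y_\sigma+ds_1B_\sigma,\qquad B_\sigma=KY_\sigma+W(a_{01\bullet}),$$
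where $a_{01\bullet}$ is the cochain $\tau\mapsto a_{01\tau}$ on the face $2\dots n$. Lemma 1 gives $KB_\sigma=0$ and $\int_{I^{n-1}}X_\sigma=a_\sigma$ for $n\ge2$.

**Step 1: $h$ is a cocycle.** We use induction on $n$. Condition (C2) is immediate. Condition (C3) follows from Lemma 2 and the vanishing of degenerate generators.

For $n=2$, the face $d_2$ sets $s_1=0$ and gives $X=0$, as required. Also $X_{\eta_1\rho}=0$ for an edge $\rho$.

For $n\ge3$, compatibility with $d_j$ and $\eta_j$ for $j\ge2$ follows from Lemmas 1 and 2. It remains to treat $\sigma=\eta_1\rho$. Here $Y_\sigma=s_2Y_\rho+ds_2B_\rho$, so (4) gives $KY_\sigma=s_2KY_\rho$. The generators $a_{01\tau}$ with $2\in\tau$ vanish, and each remaining $w_\tau$ acquires a factor $s_2$. Thus $B_\sigma=s_2B_\rho$, and
$$X_\sigma=s_1s_2Y_\rho+d(s_1s_2)B_\rho=\eta_1X_\rho .$$

**Step 2: $\partial$ is well defined.** We must show that its formula vanishes on degenerate simplices. This is clear for edges and follows from Lemma 2 for triangles. Let $n\ge3$ and $\sigma=\eta_j\rho$.

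- If $j=0$, every term of (3) vanishes.
- If $j=1$, then $\int Y_\sigma=\int X_\rho=a_\rho$. This cancels the term $i=2$, and the other terms vanish.
- If $j\ge2$, then $Y_\sigma$ is pulled back from a smaller cube, so its integral vanishes. The terms $i=j,j+1$ cancel, and the others vanish.

Hence $\partial$ is a derivation, natural in $Z$. For $n\ge3$, the linear part of $\int Y_\sigma$ is $a_{d_1\sigma}-a_{d_0\sigma}$. This gives the stated linear part of $\partial$; the cases $n\le2$ are immediate.

**Step 3: flatness and $\partial^2=0$.** The equations (3) for all faces $01\tau$ of $\sigma$ are together equivalent to
$$D_{x_0}W(a_{01\bullet})=PY_\sigma .\tag{5}$$
Indeed, both sides lie in the image of $P$, so it suffices to compare their integrals over faces. On $2\dots n$, the left side integrates to
$$\sum_{i=2}^n(-1)^ia_{d_i\sigma}+(-1)^n(\partial a_\sigma+[x_0,a_\sigma]),$$
with the sum absent for $n=2$. The same computation applies to every $\tau$.

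The edges are flat by (2). If $h$ is flat in dimensions less than $n$, then $D_{x_0}Y_\sigma=0$ by Lemma 2. Thus (5) gives
$$D_{x_0}B_\sigma=(1-P)Y_\sigma+PY_\sigma=Y_\sigma,\qquad D_{x_0}X_\sigma=ds_1(Y_\sigma-D_{x_0}B_\sigma)=0.$$
So $h$ is flat in all dimensions.

Since $\partial x_0=-x_0^2$, we have $D_{x_0}^2=\partial^2$. Applying $D_{x_0}$ to (5) now gives $\partial^2a_\sigma=0$ for $n\ge2$. Finally, differentiating $\partial x_0=-x_0^2$ and $\partial h_{01}=h_{01}x_1-x_0h_{01}$ gives $\partial^2x_0=0$ and $\partial^2h_{01}=0$. Hence $\partial^2a_{01}=0$. This proves Theorem A. ∎

Call a flat cocycle *straight* if, in dimensions $n\ge2$, it has the form $X_\sigma=s_1Y_\sigma+ds_1B_\sigma$ with $B_\sigma$ independent of $s_1$ and $KB_\sigma=0$.

**Proposition 3.** *Formula (1) gives a bijection from simplicial maps $Z\to N(\mathfrak g)$ to straight flat cocycles. Its inverse is $a_v=x_v$, $a_{01}=\log h_{01}$, and $a_\sigma=\int X_\sigma$ for $n\ge2$.*

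*Proof.* We have shown that (1) gives a straight flat cocycle from which these formulas recover $a$.

Conversely, let $h$ be straight and flat, and define $a$ as stated. It vanishes on degenerate simplices by (C1) and (C3). Flatness gives $D_{x_0}B_\sigma=Y_\sigma$. Since $KB_\sigma=0$, it follows that $B_\sigma=PB_\sigma+KY_\sigma$. By (C1), $PB_\sigma=W(a_{01\bullet})$. Thus (1) holds. Applying $P$ to $D_{x_0}B_\sigma=Y_\sigma$ gives (5), and hence (3). ∎

## 4. The higher Magnus expansion

We use the standard description of $C_\infty$ morphisms by Maurer–Cartan sets. The bar construction $BV$ of a $C_\infty$ algebra is a conilpotent dg Lie coalgebra, and is the union of its finite-dimensional dg subcoalgebras. For finite-dimensional nilpotent $\mathfrak g$, we have $\mathrm{MC}(V\otimes\mathfrak g)=\mathrm{Hom}(\mathfrak g^\vee,BV)$. So $C_\infty$ morphisms correspond to maps of Maurer–Cartan sets natural in $\mathfrak g$. Their linear parts are computed by taking $\mathfrak g$ abelian.

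It therefore suffices to construct natural simplicial maps between $\mathrm{MC}(A_\bullet\otimes\mathfrak g)$ and $N(\mathfrak g)$. The morphisms for $Z$ are then obtained by taking the limit over its simplices.

### 4.1. Parallel transport

Let $\alpha=(\alpha_\sigma)$ be a compatible family of Maurer–Cartan forms, with vertex values $x_v$. Write $\alpha_\sigma=\alpha'+ds_0\,\beta$, with $\alpha'$ and $\beta$ free of $ds_0$. Let
$$u_\sigma=\sum_{k\ge0}\int_{0\le t_1\le\dots\le t_k\le s_0}\beta(t_1)\cdots\beta(t_k)\,dt_1\cdots dt_k,$$
and put $u_v=1$ for a vertex. Then $\log u_\sigma\in(A_n\otimes\mathfrak g)^0$ is the classical Magnus expansion of $\beta$; see [BS, §3].

Since $\partial u/\partial s_0=u\beta$, the Maurer–Cartan form $u\alpha u^{-1}-(Du)u^{-1}$ has no $ds_0$ component. It is therefore independent of $s_0$, and equals its value $x_0$ at $s_0=0$. Thus
$$Du_\sigma=u_\sigma\alpha_\sigma-x_0u_\sigma .\tag{6}$$

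Equation (6), the absence of $ds_0$, and the value $1$ at $s_0=0$ characterize $u_\sigma$. These conditions are preserved by pullback along any monotone $f$ with $f(0)=0$. So $u$ is natural for such maps. Put
$$h_\sigma=(u_\sigma|_{s_0=1})\,u_{d_0\sigma}^{-1}.$$
Naturality of $u$ gives (C1) and (C3). Condition (C2) follows by cancelling $u_{2\dots n}$, and (6) gives flatness.

### 4.2. Straightening

Let $h$ be any flat cocycle. We construct a flat cocycle $\hat h$ with values in $\mathbb Q[r,dr]\otimes\mathfrak g$ that equals $h$ at $r=0$ and is straight at $r=1$. A bar denotes restriction to $r=1$. The operators $P,K$ act only on the $s$-variables.

Leave the vertices and edges unchanged. Suppose $\hat h$ is defined in dimensions less than $n$. Then $\hat Y_\sigma$ is defined, and is $D_{x_0}$-closed by Lemma 2. Write $\hat Y_\sigma=U+dr\,V$ with $U,V$ free of $dr$, and put $E_\sigma=\int_0^rV\,dr$. The Poincaré lemma gives $D_{x_0}E_\sigma=\hat Y_\sigma-Y_\sigma$. Omitting the subscript $\sigma$, define
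$$C=s_1E-r(KX-s_1KY)+r\,ds_1K\bar E,\qquad \hat X=X+D_{x_0}C.\tag{7}$$

**Lemma 4.** *The elements $\hat h_\sigma=e^{\hat X_\sigma}h_{01}$ form a flat cocycle with the required properties. If $h$ is straight, then $\hat h=h$.*

*Proof.* The form $\hat X$ is closed. The form $C$ vanishes at $r=0$ and at $s_1=0$, and equals $E$ at $s_1=1$. This gives flatness, the initial condition and (C2). Lemmas 1 and 2 give (C3) and all cases of (C1), except $\sigma=\eta_1\rho$ with $n\ge3$.

In that case, $Y_\sigma=X_\rho$ and $\hat Y_\sigma=\hat X_\rho$, written with first variable $s_2$. Since $C_\rho$ has no $dr$ component and vanishes at $r=0$, we get $E_\sigma=C_\rho$. By (4) and $K^2=0$, we have $K\bar C_\rho=s_2K\bar E_\rho$. Substitution in (7) gives
$$C_\sigma=s_1s_2E_\rho-r(\eta_1KX_\rho-s_1s_2KY_\rho)+r\,d(s_1s_2)K\bar E_\rho=\eta_1C_\rho .$$
This completes (C1).

Write $PX=s_1PY+ds_1b$, where $Pb=b$, and let $\bar Y=\hat Y|_{r=1}$. Expanding (7) using $D_{x_0}K+KD_{x_0}=1-P$ gives
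$$\begin{aligned}\hat X={}&s_1\hat Y+(1-r)(X-s_1Y)+ds_1\big(E-r\bar E+r(b+P\bar E+K\bar Y)\big)\\&-dr\,\big(KX-s_1KY-ds_1K\bar E\big).\end{aligned}\tag{8}$$
At $r=1$ this is $s_1\bar Y+ds_1(b+P\bar E+K\bar Y)$, which is straight.

If $h$ is straight, then $E=0$ by induction and $KX=s_1KY$ by (4). Thus $C=0$. ∎

Apply Lemma 4 to the transport cocycle of $\alpha$, and then apply Proposition 3 at $r=1$. We obtain $\varphi(\alpha)_v=x_v$, $\varphi(\alpha)_{01}=\log h_{01}$, and
$$\boxed{\ \varphi(\alpha)_\sigma=\int_{I^{n-1}}X_\sigma+\int_{I^{n-1}}\hat Y_\sigma\qquad(n\ge2).\ }\tag{9}$$
The second cube has coordinates $r,s_2,\dots,s_{n-1}$. By (8), this is a finite expression in classical Magnus expansions, BCH products and integrals. It does not involve the differential of $\mathfrak g$.

### 4.3. Proof of Theorem B

Given $a:Z\to N(\mathfrak g)$, let $h$ be its cocycle (1). Define $u_v=1$ and
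$$u_\sigma=\exp\big(s_0\log(h_\sigma u_{d_0\sigma})\big),\qquad \mu(a)_\sigma=u_\sigma^{-1}Du_\sigma+u_\sigma^{-1}x_0u_\sigma .\tag{10}$$
The form $\mu(a)_\sigma$ is a gauge transform of $x_0$, so it is Maurer–Cartan.

By induction, $u$ is natural for all degeneracies and for all faces except $d_0$. For $d_j$ with $j\ge2$ and $\eta_j$ with $j\ge1$, use (C1). For $d_1$, use (C2), or set $s_0=0$ if $n=1$. For $\eta_0$, use (C3) and the linearity of $\log u$ in its first variable. Compatibility of $\mu(a)$ with $d_0$ follows from $u_\sigma|_{s_0=1}=h_\sigma u_{d_0\sigma}$ and flatness of $h_\sigma$. Hence $\mu$ is simplicial.

The elements $u_\sigma$ in (10) satisfy the characterization in §4.1. So the transport cocycle of $\mu(a)$ is $h$. It is already straight, and therefore $\varphi\mu=\mathrm{id}$.

Now let $\mathfrak g$ be abelian. Then $\int X_\sigma=\int_{I^n}\alpha_\sigma$, because $\log u_{d_0\sigma}$ has no $ds_1$ component. Also $\bar E_\sigma=\bar C_{d_1\sigma}-\bar C_{d_0\sigma}$, where $C=0$ on edges. Each term of $\bar C$ either lacks the differential of its first variable or lies in the image of $K$. Hence $\int\hat Y_\sigma=\int\bar E_\sigma=0$. So the linear part of $\varphi$ is integration, which is a quasi-isomorphism by Lemma 1.

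Finally, transfer along Dupont's contraction gives a natural $C_\infty$ morphism from the transferred structure to Sullivan's forms, with linear part the Whitney inclusion [CG; BS, Appendix B]. Its composite with $\varphi$ has linear part the identity, so it is an isomorphism. The Maurer–Cartan sets of the transferred structure form $\gamma(\mathfrak g)$; see [G1, RV]. ∎

## 5. Horn fillers, cells and subdivisions

### Proof of Theorem C(1)

For $n=2$, equation (3) reads
$$e^{\partial a_{012}+[x_0,a_{012}]}=e^{a_{02}}e^{-a_{12}}e^{-a_{01}}.$$
It determines the missing edge by a BCH product. That edge is flat because the exponent on the left is $D_{x_0}$-closed.

Let $n\ge3$, and write (2) and (3) as $\partial a_\tau=\Phi_\tau(a)$. We claim that
$$\Phi_\sigma(a)=\Phi_\sigma(a)|_{a_{d_i\sigma}=0}+(-1)^{n+i+1}J_i\,a_{d_i\sigma}$$
for an invertible operator $J_i$ depending only on the edges. For $i\ge2$, this holds with $J_i=1$. For $i=0,1$, use
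$$Y_\sigma=\mathrm{BCH}(X_{d_1\sigma},a_{02},-a_{12},-X_{d_0\sigma},-a_{01}).\tag{11}$$
The generator $a_{d_i\sigma}$ occurs here only in the top-degree term $ds_2\cdots ds_{n-1}\,a_{d_i\sigma}$ of $X_{d_i\sigma}$. Hence $J_1$ is the average over $I^{n-2}$ of the derivative of BCH in its first argument, evaluated at the zero-form parts of the arguments in (11). The same description with the fourth argument gives $J_0$. Both operators equal $1$ plus terms that raise the filtration, so they are invertible.

The missing face must therefore be
$$\boxed{\ a_{d_i\sigma}=(-1)^{n+i+1}J_i^{-1}\Big(\partial a_\sigma-\Phi_\sigma(a)|_{a_{d_i\sigma}=0}\Big).\ }\tag{12}$$

We must check that this face satisfies its own equation. Define $\Phi'_\sigma$ by $\Phi_\sigma(a+\epsilon v)=\Phi_\sigma(a)+\epsilon\,\Phi'_\sigma(a;v)$, where $\epsilon$ has degree $-1$. The Leibniz rule gives
$$\Phi'_\sigma(a;\partial a)=\partial\Phi_\sigma(a)=\partial^2a_\sigma=0.$$
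Theorem A gives the universal identity $\Phi'_\sigma(a;\Phi(a))=0$. So $\Phi'_\sigma(a;v)=0$ for $v=\partial a-\Phi(a)$. This $v$ is supported on $d_i\sigma$, so $J_iv_{d_i\sigma}=0$. Hence $v=0$. ∎

### Proof of Theorem C(2)

Following [G1], call a filler *thin* if its top component is zero. As in [Ni, RV], we use simplicial sets with distinguished horn fillers. In $N(\mathfrak g)$, we distinguish the thin fillers of horns of dimension at least two.

Suppose some horns of a simplicial set $S$ have distinguished fillers. Attach a new distinguished filler to every other horn of dimension at least two, and repeat countably many times. The result $RS$ is a Kan complex, and $S\to RS$ is a weak equivalence. A filler-preserving map $S\to N(\mathfrak g)$ extends uniquely to a filler-preserving map on $RS$. Its value on any simplex requires only finitely many fillers.

Let $M$ be a regular CW complex. Starting from the empty set, we construct
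$$\tilde M^{(n)}=R\Big(\tilde M^{(n-1)}\cup\coprod_{\dim e=n}\Delta^n_e\Big),\qquad \tilde M=\bigcup_n\tilde M^{(n)}.$$
We also construct a map $|\tilde M|\to M$. For every subcomplex $V$, the same construction will give a Kan subcomplex $\tilde V$ that maps to $V$ by a weak equivalence.

For an $n$-cell $e$, the Kan complex $\widetilde{\partial e}$ is by induction equivalent to the sphere $\partial e$. Attach $\Delta^n_e$ along a weak equivalence $\partial\Delta^n\to\widetilde{\partial e}$ compatible with the orientation, and map it into the closed cell. Extend the map over the new fillers by retracting each onto its horn. The gluing lemma preserves the required weak equivalences.

Simultaneously, we define $L(M)$ and a filler-preserving map $\tilde M\to N(L(M))$. The attaching map of $e$ gives a morphism $L(\partial\Delta^n)\to L(\partial e)$. Adjoin $a_e$ by pushout along $L(\partial\Delta^n)\to L(\Delta^n)$, and then extend by thin fillers. Thus $\partial a_e$ is (2) or (3), evaluated on finite composites of filler formulas in the cells of $\partial e$. Its linear part is the boundary map of the filtration $\tilde M^{(n)}$, with the sign of Theorem A. This is the cellular boundary of $M$. So $L(M)$ is a model.

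By construction, morphisms $L(M)\to\mathfrak g$ are exactly the filler-preserving maps $\tilde M\to N(\mathfrak g)$.

Let $M'$ subdivide $M$. The subcomplex of $\tilde M'$ associated with a subdivided closed cell is a contractible Kan complex. We can therefore construct, cell by cell, a filler-preserving map $\tilde M\to\tilde M'$ carried by these subcomplexes. It induces a local morphism $L(M)\to L(M')$, given on each generator by finitely many fillers. Its linear part is carried by the subdivision and fixes the original vertices. Such a chain map is unique, since a subdivided closed $n$-cell has no nonzero $n$-cycles for $n>0$. It is therefore the subdivision chain map. ∎

## 6. Bounds independent of the dimension

### Proof of Theorem D(1)

Count both $s_j$ and $ds_j$ as having polynomial degree one in the $j$th variable. Consider the Lie series whose weight $k$ part has coefficients in $\mathbb Z[1/k!]$ and polynomial degree at most $k$ in each variable.

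This class is closed under brackets. It is closed under BCH, whose terms of length $l$ have coefficients in $\mathbb Z[1/l!]$ by Dynkin's formula. It is closed under $K$ and integration, which do not increase polynomial degrees and, in weight $k$, divide only by integers at most $k$. It is also closed under multiplication by a new variable or its differential.

By induction it contains every $X_\sigma$ and $Y_\sigma$. This proves the claim for (3). For (2), expand the inverse of $\sum_jz^j/(j+1)!$. ∎

The set of primes is optimal: by the von Staudt–Clausen theorem, each prime $\ell$ already occurs in a denominator in weight $\ell$ for the interval.

### Proof of Theorem D(2)

Put $\psi(t)=-\log(2-e^t)$. By Dynkin's formula, $\mathrm{BCH}(u_1,\dots,u_k)$ is majorized term by term by $\psi(\|u_1\|+\dots+\|u_k\|)$. In particular, it is holomorphic where this sum of norms is less than $\log2$. We use the values
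$$\psi(0.03)<0.031,\qquad \psi'(0.15)<1.39,\qquad \psi''(0.15)<3.31 .$$

Let $\mathcal U$ be the set of all assignments $a$ with $\|a_e\|<1/100$ for every edge. It is open, convex and balanced. A superscript $0$ denotes the zero-form part. We prove by induction that $Y_\sigma$ is a holomorphic function on $\mathcal U$, with values in continuous forms, and that
$$\sup\|Y^0_\sigma\|\le0.06 .\tag{13}$$

For $n=2$, the norm is at most $\psi(0.03)$. Let $n\ge3$. By induction, the zero-form parts of the five arguments in (11) have total norm at most $0.15$. For any $\theta>0$, the norm
$$\Big\|\sum_Jds_J\,\Theta_J\Big\|_\theta=\sum_J\theta^{|J|}\sup\|\Theta_J\|$$
satisfies the bracket inequality. Near any point of $\mathcal U$, a small enough $\theta$ makes the total norm of the arguments less than $\log2$. These norms are all equivalent, so $Y_\sigma$ is holomorphic. The formal identity $d_2Y_\sigma=Y_{d_2\sigma}$ then holds throughout $\mathcal U$.

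Fix $s_3,\dots,s_{n-1}$. As a function of $s=s_2$, the form $Y^0_\sigma$ is
$$F(s)=\mathrm{BCH}\big(sY^0_{d_1\sigma},a_{02},-a_{12},-sY^0_{d_0\sigma},-a_{01}\big).$$
We have $\|F(0)\|<0.031$. The key point is that $F(1)=Y^0_{d_2\sigma}$, so $\|F(1)\|\le0.06$ by induction. The majorant gives $\|F''\|\le(0.12)^2\psi''(0.15)<0.048$. The error bound for linear interpolation now yields
$$\|F(s)\|\le0.031(1-s)+0.06s+0.024\,s(1-s)\le0.06-0.005(1-s).\tag{14}$$
This proves (13).

Thus $\Phi_\sigma$ is holomorphic on $\mathcal U$; for $n\le1$ this is clear from (2). For $a\in\mathcal U$, the function $z\mapsto\Phi_\sigma(za)$ is holomorphic on a disc of radius greater than one. Its Taylor series at $z=1$ is the weight series, which therefore converges absolutely.

For $n\ge3$, a horn contains all the edges, and $\|J_i-1\|\le\psi'(0.15)-1<1$. So (12) is defined. The identity $\Phi'_\sigma(a;\Phi(a))=0$ persists on $\mathcal U$ by holomorphy. Here $\Phi'_\sigma$ is obtained by applying the preceding argument to $\mathfrak g\oplus\epsilon\mathfrak g$, with $\epsilon$ given a sufficiently small norm. The proof of Theorem C(1) now applies. ∎

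### Proof of Theorem D(3)

The formulas of §4.1, together with (8) and (9), make sense weight by weight for any smooth $\alpha$ of degree one. They give the Taylor series of $\varphi$. Condition (C2) for $h$ and $\hat h$ does not use flatness. Hence $d_2\hat Y_\sigma=\hat Y_{d_2\sigma}$ still holds.

The Magnus series of $\beta$ is majorized by $\psi(\sup\|\beta\|)$. Indeed, the $k$th iterated integral is taken over a region of volume at most $1/k!$, and one applies Dynkin's formula to the logarithm.

Let $\Lambda(y,y')$ be the Magnus series of $\omega$ along the segment from $y$ to $y'$. Its integrand has norm at most $\varepsilon$. If $y'$ moves with velocity a difference of two points of $\Delta^n$, the derivative of the integrand has norm at most $2\varepsilon$. Writing $v_i$ for the vertices, we have
$$X^0_\sigma=\mathrm{BCH}\big(\Lambda(v_0,y),-\Lambda(v_1,y),-\Lambda(v_0,v_1)\big),\qquad y=(1-s_1)v_1+s_1y',$$
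where $y'$ lies in the face $2\dots n$.

For small $\varepsilon$, the edge values therefore have norm less than $1/100$, and $\|\partial X^0_\sigma/\partial s_1\|\le c\varepsilon$ for an absolute constant $c$. Since $X^0_\sigma$ runs from $0$ to $Y^0_\sigma$,
$$\|X^0_\sigma-s_1Y^0_\sigma\|\le2c\varepsilon(1-s_1).$$

By (8), $\hat X^0_\sigma=s_1\hat Y^0_\sigma+(1-r)(X^0_\sigma-s_1Y^0_\sigma)$. Repeat the previous induction with $\hat Y$ in place of $Y$. The form $\hat Y^0_\sigma$ differs from the corresponding $F(s)$ by at most
$$4c\varepsilon\,\psi'(0.15+4c\varepsilon)(1-s).$$
In particular they agree at $s=1$, so (14) still holds. Choose $\varepsilon$ so that this error is at most $0.005(1-s)$. Then $\|\hat Y^0_\sigma\|\le0.06$ in every dimension.

The norms $\|\cdot\|_\theta$ control the components of positive form degree as before. So $\varphi(z\alpha)_\sigma$ is holomorphic on a disc of radius greater than one. ∎

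## 7. The cobar construction

The algebra $\widehat\Omega C_*(Z)$ is the completed tensor algebra on generators $c_\sigma$ of degree $1-n$, which vanish for degenerate $\sigma$. Its differential is
$$(-1)^{n+1}\partial c_\sigma=\sum_{j=0}^n(-1)^jc_{d_j\sigma}+\sum_{j=0}^n(-1)^{(j-1)(n-j)}c_{0\dots j}\,c_{j\dots n},\tag{15}$$
with the first sum absent for $n=0$.

*Proof of Theorem E.* Put $H_\sigma=h_{01\dots n}h_{12\dots n}\cdots h_{n-1,n}$. Flatness, (C1) and (C2) give
$$DH_\sigma=H_\sigma x_n-x_0H_\sigma,\qquad H_\sigma|_{s_j=1}=H_{d_j\sigma},\qquad H_\sigma|_{s_j=0}=H_{0\dots j}H_{j\dots n}.\tag{16}$$
If $\sigma$ is degenerate and $n\ge2$, then (C1) and (C3) show that $H_\sigma$ either omits a variable or depends on two adjacent variables only through their product.

Define $\mathrm{Exp}(c_v)=x_v$, $\mathrm{Exp}(c_{01})=e^{a_{01}}-1$, and $\mathrm{Exp}(c_\sigma)=\int H_\sigma$ for $n\ge2$. Integrating the first equation of (16) and applying Stokes's theorem gives (15). The terms $j=0,n$ of the first sum come from the constant terms of the edge exponentials. The linear part of $\mathrm{Exp}$ is $c_\sigma\mapsto a_\sigma$, since only the first factor of $H_\sigma$ involves $s_1$. Hence $\mathrm{Exp}$ is an isomorphism.

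Now let $Z$ be reduced, and set the vertex generator to zero. We recall Baues's description [Ba]. To a word $w=\sigma_1\cdots\sigma_k$ of simplices of positive dimension, associate a cube of dimension $m=\sum(\dim\sigma_i-1)$, with faces as in (16). The cobar construction is the algebra of chains on these cubes, with degenerate edges set to $1$ and other degenerate simplices set to $0$. The cube of $\sigma$ corresponds to $1+c_\sigma$ for an edge, and to $(-1)^{(n-1)(n-2)/2}c_\sigma$ otherwise.

Baues's coproduct $\Delta_B$ is the Serre diagonal. It is given by the chain $S^m$ in $(I\times I)^m$, where $S$ is a path from $(0,0)$ to $(1,1)$ along two sides of the square. Our argument works for either choice of $S$.

For an $m$-chain $z$, put $\langle z,\Theta\rangle=(-1)^{m(m-1)/2}\int_z\Theta$. For closed forms of total degree zero, the theorems of Stokes and Fubini give
$$\partial\langle z,\Theta\rangle=\langle\partial z,\Theta\rangle,\qquad \langle z\times z',\Theta\Theta'\rangle=\langle z,\Theta\rangle\langle z',\Theta'\rangle .$$

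Let $H_w=H_{\sigma_1}\cdots H_{\sigma_k}$, written in disjoint variables, and put $\Theta_w=H_w(s)\otimes H_w(s')$. Let $\delta$ be the diagonal of the square, and let $\Delta$ be the coproduct of the enveloping algebra. Since $H_w$ is group-like,
$$\Delta\,\mathrm{Exp}(w)=\langle\delta^m,\Theta_w\rangle,\qquad (\mathrm{Exp}\otimes\mathrm{Exp})\Delta_B(w)=\langle S^m,\Theta_w\rangle .$$

Let $T$ be the triangle with $\partial T=\delta-S$. Define
$$G(w)=\sum_{j=0}^{m-1}(-1)^j\big\langle\delta^j\times T\times S^{m-j-1},\Theta_w\big\rangle .$$
On taking boundaries, the terms containing $\partial T$ telescope. The endpoints of $\delta$ and $S$ give the faces of $w$, by (16). Therefore
$$\partial G+G\partial=\Delta\,\mathrm{Exp}-(\mathrm{Exp}\otimes\mathrm{Exp})\Delta_B .$$
Fubini's theorem gives the derivation rule
$$G(ww')=G(w)\,(\mathrm{Exp}\otimes\mathrm{Exp})\Delta_B(w')+(-1)^m\Delta\,\mathrm{Exp}(w)\,G(w').$$

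It remains to check that $G$ vanishes on degenerate simplices. This is clear for edges, and when $H_\sigma$ omits a variable. Otherwise, $\Theta_\sigma$ factors through coordinatewise multiplication of two adjacent squares. That map sends $\delta\times\delta$ into $\delta$ and $S\times S$ into $S$. It sends the three-dimensional chains $\delta\times T$ and $T\times S$ into a square. In every case the dimension drops, so the integral vanishes.

Finally, $G$ takes generators to series of positive weight, so it extends to the completion. ∎

The construction of $G$ uses only that $h$ is a flat cocycle. It therefore also applies to the transport cocycle of the universal form obtained from Dupont's contraction. In that case, $\int H_\sigma$ is Gugenheim's iterated integral [Gu] over Adams's family of broken paths. This gives the comparison of coproducts asked for in [BS].
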